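\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}

\title{Quantum oscillator algebras and their\\ universal $R$--matrices from a single twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Ballesteros--Herranz classification and quantization of the coboundary oscillator Lie bialgebras. The modified classical Yang--Baxter equation is reduced to the vanishing of one cocommutator, and every solution is quantized by applying one exponential twist to one elementary Hopf algebra. The same argument yields commutation rules, universal $R$--matrices and quantum groups for all the families.
\end{abstract}

\section{Introduction}

The oscillator algebra $h_4$ has both standard and non-standard quantum deformations. A standard one was found by contraction and has been applied to link invariants \cite{CGST,GS}. The general picture is due to Ballesteros and Herranz \cite{BH}, whose main result has three parts:

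\smallskip\noindent
(a) The coboundary Lie bialgebras on $h_4$ fall into three types, with explicit cocommutators and Poisson--Lie brackets (tables I and II of \cite{BH}).

\noindent
(b) Each of them has an explicit coassociative deformed coproduct (table III).

\noindent
(c) For three subfamilies this coproduct belongs to a Hopf algebra with a universal $R$--matrix and an associated quantum group (sections 4.2--4.4).
\smallskip

Our purpose is to give a simpler proof of all three parts. Section 2 fixes the notation and section 3 deals with (a). In section 4 we check by hand one Hopf algebra, which has undeformed commutation rules and three primitive generators, and then conjugate its coproduct by one exponential. This proves (b) and (c) together, and without restriction to subfamilies. Apart from textbook facts, the only result we import is the formal twisting theorem stated in section 4.1.

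In \cite{BH} the coproducts come from the Lyakhovsky--Mudrov formalism \cite{LM}, compatible commutation rules must then be found case by case, and the three $R$--matrices are treated by unrelated methods. Multiparametric quantum oscillators were later derived by contraction from quantum $gl(2)$ \cite{BHP}. That route needs the $gl(2)$ deformations first and misses two of the oscillator bialgebras. The classical problem has been revisited in \cite{BH2,BM,Wy}. The closest work to ours is \cite{BHNN}, where the Jordanian oscillator is brought to undeformed commutation rules; its change of generators is the case $s=c=0$ of section 4.2.

The twists we use are of known kinds. That of section 4.3 is Reshetikhin's \cite{Re}. That of section 4.2 is the Jordanian twist \cite{Og} in a version for skew-primitive elements, like the quasi-Jordanian factors of \cite{Ly}; Jordanian twisting of a standard deformation also appears in \cite{LMO}. The cocycle identity is proved by the factorization argument of \cite{KLM}. What we add is the observation that every oscillator $r$--matrix differs from one fixed standard form by a single wedge product, together with the generators that turn the resulting twist into the formulas of \cite{BH}.

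\section{The oscillator algebra and its group}

The Lie algebra $h_4$ has basis $N,A_+,A_-,M$, with $M$ central and
\begin{equation}\label{h4}
[N,A_\pm]=\pm A_\pm,\qquad [A_-,A_+]=M .
\end{equation}
It has the automorphism $\tau:(N,A_\pm,M)\mapsto(-N,A_\mp,-M)$. Let $D$ be the representation sending $N,A_+,A_-,M$ to the $3\times3$ matrix units $E_{22},E_{23},E_{12},E_{13}$. The coordinates $n,a_\pm,m$ on the oscillator group are defined by
\begin{equation}\label{T}
T=\begin{pmatrix}1&u&w\\0&t&v\\0&0&1\end{pmatrix},\qquad
n=\log t,\quad a_+=v,\quad a_-=ut^{-1},\quad m=w-a_-a_+ .
\end{equation}
We write $\sigma$ for the flip and $\Delta_0(X)=1\ot X+X\ot1$. Wedge products are alternating sums without factorials, so $X\wedge Y=X\ot Y-Y\ot X$.

\section{Coboundary Lie bialgebras}

If a map $\delta(X)=[\Delta_0(X),r]$ takes skew values, only the skew part of $r$ contributes to it. We therefore take
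\begin{equation}\label{r}
\begin{split}
r={}&\alpha_+N\wedge A_++\alpha_-N\wedge A_-+\vartheta\,N\wedge M+\xi\,A_+\wedge A_-\\
&+\beta_+A_+\wedge M+\beta_-A_-\wedge M ,
\end{split}
\end{equation}
and put $p=\vartheta+\xi$, $q=\vartheta-\xi$. From (\ref{h4}) we have $\delta(M)=0$ and
\begin{equation}\label{delta}
\begin{aligned}
\delta(N)&=\alpha_+N\wedge A_+-\alpha_-N\wedge A_-+\beta_+A_+\wedge M-\beta_-A_-\wedge M,\\
\delta(A_+)&=-\alpha_-(A_+\wedge A_-+N\wedge M)-p\,A_+\wedge M,\\
\delta(A_-)&=\alpha_+(A_-\wedge A_++N\wedge M)+q\,A_-\wedge M .
\end{aligned}
\end{equation}
This is a Lie bialgebra exactly when the Schouten bracket $[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ is invariant. It is called non-standard if $[[r,r]]=0$, and standard otherwise.

\begin{prop}
The element (\ref{r}) defines a Lie bialgebra if and only if it is of one of the types
\[
\mathrm{I}_+:\ \alpha_+\neq0,\ \alpha_-=p=0;\qquad
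\mathrm{I}_-:\ \alpha_-\neq0,\ \alpha_+=q=0;\qquad
\mathrm{II}:\ \alpha_\pm=0 .
\]
In each case $[[r,r]]=(\alpha_+\beta_-+\alpha_-\beta_+-\xi^2)\,\Omega$, where $\Omega=M\wedge A_+\wedge A_-$.
\end{prop}

The invariant trivectors are the multiples of $\Omega$. Indeed, invariance under $N$ leaves only $\Omega$ and $N\wedge A_+\wedge A_-$, and $A_+$ does not kill the latter. So the trivector $[[r,r]]$ is invariant if and only if its contraction with the dual basis element $N^*$ vanishes. Put $r_f=(f\ot\id)r$ for $f\in h_4^*$. As $N^*$ kills all commutators, this contraction is $[\Delta_0(r_{N^*}),r]$, that is,
\[
\delta(\alpha_+A_++\alpha_-A_-+\vartheta M)
=-2\alpha_+\alpha_-\,A_+\wedge A_--\alpha_+p\,A_+\wedge M+\alpha_-q\,A_-\wedge M .
\]
This gives the three types. The value of $[[r,r]]$ on $f\ot g\ot k$ is the cyclic sum of $f([r_g,r_k])$. For $M^*\ot A_+^*\ot A_-^*$ the three terms are $-\xi^2$, $\alpha_-\beta_+-\vartheta\xi$ and $\alpha_+\beta_-+\vartheta\xi$, which completes the proof.

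The Poisson--Lie structure of each solution is its Sklyanin bracket, and table II of \cite{BH} amounts to the single list
\begin{equation}\label{PL}
\begin{aligned}
\{n,a_\pm\}&=\alpha_\pm(e^{\pm n}-1),\\
\{a_-,a_+\}&=\alpha_+a_-+\alpha_-a_+,\\
\{n,m\}&=\alpha_+a_--\alpha_-e^{-n}a_+,\\
\{a_+,m\}&=\alpha_+a_-a_+-p\,a_++\beta_+(e^n-1),\\
\{a_-,m\}&=-\alpha_+a_-^2+q\,a_-+\beta_-(e^{-n}-1).
\end{aligned}
\end{equation}
Appendix A derives it at the same time as its quantum version.

The automorphism $\tau$ acts on the parameters by
\begin{equation}\label{tau}
(\alpha_\pm,\beta_\pm,p,q)\mapsto(-\alpha_\mp,-\beta_\mp,q,p).
\end{equation}
Hence type I$_-$ needs no separate treatment, and for type II with $\xi\ne0$ we may assume $p\neq0$.

\section{Quantization}

From now on each of the six parameters is a constant times a formal variable $h$. We work in $U=U(h_4)[[h]]$ over $\C$, with completed tensor products. The classical generators are written $\bar N,\bar A_\pm,\bar M$. By \emph{deformed generators} we mean elements $N,A_\pm,M$ of $U$ congruent to them modulo $h$. By the Poincar\'e--Birkhoff--Witt theorem, ordered monomials in deformed generators form a topological basis of $U$. Any commutation rules deforming (\ref{h4}) that they satisfy are therefore a presentation of $U$.

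A \emph{universal $R$--matrix} is an invertible element $R$ such that
\begin{equation}\label{qt}
R\,\Delta(X)R^{-1}=\sigma\Delta(X),\quad
(\Delta\ot\id)R=R_{13}R_{23},\quad(\id\ot\Delta)R=R_{13}R_{12}.
\end{equation}
The first two conditions imply the quantum Yang--Baxter equation.

Every conjugation below follows from one of two rules. If $[X,Y]=\lambda Y$ and $\lambda$ commutes with $X$, then $e^XYe^{-X}=e^\lambda Y$. If $[X,Y]$ commutes with $X$, then $e^XYe^{-X}=Y+[X,Y]$.

\subsection{The standard oscillator and its twists}

Let $J,B_+,B_-,K$ be any basis of the complexified $h_4$ with the brackets (\ref{h4}). Let $s\in h\C$, and define $M$ by $e^{sM}=1+sK$, with $M=K$ if $s=0$. The following is a one-sided form of the quantum oscillator of \cite{CGST,GS}.

\begin{prop}
The algebra $U$ is a Hopf algebra with the usual counit and
\[
\begin{aligned}
\Delta_s(J)&=\Delta_0(J),&\qquad \Delta_s(B_+)&=1\ot B_++B_+\ot e^{sM},\\
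\Delta_s(B_-)&=\Delta_0(B_-),& \Delta_s(K)&=1\ot K+K\ot e^{sM}.
\end{aligned}
\]
The element $M$ is primitive, and $R_s=e^{sB_-\ot B_+}\,e^{-sJ\ot M}$ is a universal $R$--matrix.
\end{prop}

The four images visibly satisfy (\ref{h4}). The last formula makes $e^{sM}$ group-like and $M$ primitive, so $\Delta_s$ is coassociative. An antipode exists because $\id$ is invertible for the convolution product modulo $h$.

Write $R_s=EG$ for the two factors. Both commute with $\Delta_0(J)$ and $\Delta_0(M)$. Conjugating first by $G$ and then by $E$ gives
\begin{align*}
\Delta_s(B_+)&\mapsto 1\ot B_++B_+\ot1\mapsto(1+sK)\ot B_++B_+\ot 1=\sigma\Delta_s(B_+),\\
\Delta_s(B_-)&\mapsto 1\ot B_-+B_-\ot e^{sM}\mapsto1\ot B_-+B_-\ot(e^{sM}-sK)=\sigma\Delta_s(B_-).
\end{align*}
Since $E_{23}$ commutes with $G_{13}$, we have $(\Delta_s\ot\id)R_s=E_{13}G_{13}E_{23}G_{23}$. Finally, $G_{13}E_{12}G_{13}^{-1}=\exp(sB_-\ot B_+\ot e^{sM})$, so that
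\[
(\id\ot\Delta_s)R_s=E_{13}\,(G_{13}E_{12}G_{13}^{-1})\,G_{13}G_{12}=E_{13}G_{13}E_{12}G_{12}.
\]
This proves Proposition 2.

We now recall Drinfeld's twisting theorem (\cite{Dr}; \cite[Theorem 2.3.4]{Ma}). Suppose that a Hopf algebra has coproduct $\Delta'$ and universal $R$--matrix $R'$, and that an invertible $F$ satisfies
\[
F_{12}\,(\Delta'\ot\id)F=F_{23}\,(\id\ot\Delta')F,\qquad(\epsilon\ot\id)F=(\id\ot\epsilon)F=1 .
\]
Then the same algebra and counit, with coproduct $F\Delta'(\cdot)F^{-1}$, form a Hopf algebra with universal $R$--matrix $F_{21}R'F^{-1}$.

\begin{prop}
Let $W,P\in\ker\epsilon$ with $W\ot P\equiv0\pmod h$. Put $F=e^{-W\ot P}$ and $\Delta=F\Delta_s(\cdot)F^{-1}$. If $W$ is primitive for $\Delta_s$ and $P$ is primitive for $\Delta$, then $(U,\Delta)$ is a Hopf algebra with universal $R$--matrix
\begin{equation}\label{R}
R=e^{-P\ot W}\,e^{sB_-\ot B_+}\,e^{-sJ\ot M}\,e^{W\ot P}.
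\end{equation}
It quantizes the Lie bialgebra defined by
\begin{equation}\label{nf}
r\equiv-\tfrac s2\,(J\wedge K+B_+\wedge B_-)+W\wedge P\pmod{h^2}.
\end{equation}
\end{prop}

The two hypotheses give $(\Delta_s\ot\id)F=F_{13}F_{23}$ and $(\id\ot\Delta)F=F_{12}F_{13}$. Hence
\[
F_{12}\,(\Delta_s\ot\id)F=F_{12}F_{13}F_{23}=\big((\id\ot\Delta)F\big)F_{23}=F_{23}\,(\id\ot\Delta_s)F,
\]
and the theorem applies. If $\rho$ is the term of order $h$ in $R$, then (\ref{qt}) gives $(\Delta-\sigma\Delta)(X)\equiv[\Delta_0(X),\rho]$ modulo $h^2$ for $X\in h_4$. The left side is skew, so $\rho$ may be replaced by its skew part, which is (\ref{nf}).

It remains to write each $r$ in the form (\ref{nf}) and to read off $\Delta$.

\subsection{Types I$_+$ and I$_-$}

\begin{prop}
Every bialgebra of type $\mathrm I_+$ is quantized by a Hopf algebra with a universal $R$--matrix (\ref{R}), having the following presentation in deformed generators. Put
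\[
X_1=N-\frac{\beta_+}{\alpha_+}M,\quad X_2=A_-,\quad
L=\begin{pmatrix}\alpha_+A_+&-\beta_-M\\ \alpha_+M&\alpha_+A_++2\vartheta M\end{pmatrix}.
\]
Then $M$ is central, $A_+$ and $M$ are primitive, and
\begin{gather}
\Delta(X_k)=1\ot X_k+\sum_lX_l\ot(e^L)_{kl},\label{DI}\\
[N,A_-]=-A_-,\qquad[X_k,A_+]=(e^L-I)_{k1}/\alpha_+ .\label{CI}
\end{gather}
Type $\mathrm I_-$ is obtained by applying $\tau$ and (\ref{tau}).
\end{prop}

Write $\alpha=\alpha_+$. Choose $c\in\C$ with $\alpha c^2-2\vartheta c+\beta_-=0$ and put $s=2(\vartheta-\alpha c)$, so that $\beta_-=\alpha c^2+sc$. The basis
\[
J=\bar X_1+c\bar A_-,\qquad B_+=\bar A_++c\bar M,\qquad B_-=\bar A_-,\qquad K=\bar M
\]
satisfies (\ref{h4}), and $r=\alpha J\wedge B_++\frac s2(J\wedge K-B_+\wedge B_-)$. This is (\ref{nf}) with
\[
W=J,\qquad P=Q+sM,\qquad Q=-\log(1-\alpha B_+).
\]
Conjugation by $F$ sends $B_\pm\ot1$ to $B_\pm\ot e^{\mp P}$ and fixes $1\ot B_+$. Therefore
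\[
\Delta(B_+)=1\ot B_++B_+\ot(1-\alpha B_+).
\]
Thus $1-\alpha B_+$ is group-like, $Q$ and $P$ are primitive, and Proposition 3 applies.

Next, $[J,Q]=e^Q-1$ and $[B_-,Q]=\alpha Ke^Q$. Both commute with $P$, so for $Y=J,B_-$ conjugation by $F$ sends $1\ot Y$ to $1\ot Y+J\ot[Y,Q]$. Hence
\[
\Delta(J)=1\ot J+J\ot e^Q,\qquad
\Delta(B_-)=1\ot B_-+J\ot\alpha Ke^Q+B_-\ot e^P .
\]
The matrix of right-hand factors is
\[
\begin{pmatrix}e^Q&0\\ \alpha Ke^Q&e^P\end{pmatrix}=e^{L'},\qquad
L'=\begin{pmatrix}Q&0\\ \alpha M&Q+sM\end{pmatrix},
\]
and the commutators of $J,B_-$ with $Q$ form the first column of $e^{L'}-I$. Define the deformed generators by
\[
A_+=Q/\alpha-cM,\qquad
\begin{pmatrix}X_1\\X_2\end{pmatrix}=S\begin{pmatrix}J\\B_-\end{pmatrix},\qquad
S=\begin{pmatrix}1&-c\\0&1\end{pmatrix}.
\]
Then $SL'S^{-1}=L$, and $S$ fixes the first basis vector. This gives (\ref{DI}) and (\ref{CI}), and ends the proof.

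The comparison with \cite{BH} is as follows.

\noindent$\bullet$ Formula (\ref{DI}) and its image under $\tau$ are the type I coproducts of table III. In the non-standard case $s=0$, so $L-QI$ has square zero and $e^L=e^Q(I+L-QI)$, the expanded form printed there. (In the non-standard I$_-$ entry for $\Delta(A_+)$, $\beta_+$ is a misprint for $\beta_-$.)

\noindent$\bullet$ The antipode axiom forces $\gamma(X_k)=-\sum_lX_l(e^{-L})_{kl}$.

\noindent$\bullet$ For $r=z\bar N\wedge\bar A_+$ we have $c=s=0$, $W=N$ and $P=zA_+$. Then $[N,A_+]=(e^{zA_+}-1)/z$, $[A_-,A_+]=Me^{zA_+}$ and $R=e^{-zA_+\ot N}e^{zN\ot A_+}$. This is Proposition 2 of \cite{BH} with its $R$--matrix.

\subsection{Type II}

Put $K_x=(e^{xM}-1)/x$, so that $K_0=M$ and $K_s=K$. All difference quotients are read as power series, and so remain meaningful when their denominators vanish.

\begin{prop}
Every bialgebra of type $\mathrm{II}$ is quantized by a Hopf algebra with a universal $R$--matrix (\ref{R}), having the following presentation in deformed generators. The element $M$ is central and primitive, and, with $s=q-p=-2\xi$,
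\begin{gather}
\begin{gathered}
\Delta(A_+)=1\ot A_++A_+\ot e^{-pM},\qquad\Delta(A_-)=1\ot A_-+A_-\ot e^{qM},\\
\Delta(N)=\Delta_0(N)+\beta_+A_+\ot K_{-p}-\beta_-A_-\ot K_q,
\end{gathered}\label{DII}\\[4pt]
\begin{gathered}
{}[N,A_+]=A_+-\beta_-\frac{K_s-K_{-p}}{q},\qquad
[N,A_-]=-A_--\beta_+\frac{K_q-K_s}{p},\\
{}[A_-,A_+]=K_s .
\end{gathered}\label{CII}
\end{gather}
\end{prop}

These formulas are preserved by $\tau$ and (\ref{tau}), since $M\mapsto-M$ sends $K_x$ to $-K_{-x}$. So we may assume that $s=0$ or $p\ne0$. Set $(\beta,c)=(\beta_+,0)$ if $s=0$, and $(\beta,c)=(0,\beta_+/p)$ otherwise. In both cases $\beta_+=\beta+cp$ and $s\beta=0$. Then (\ref{nf}) holds with
\begin{gather*}
J=\bar N+c\bar A_+,\qquad B_+=\bar A_+,\qquad B_-=\bar A_-+c\bar M,\qquad K=\bar M,\\
W=qJ+\beta B_++\beta_-(B_--cM),\qquad P=M .
\end{gather*}
As $s\beta=0$, the element $W$ is primitive for $\Delta_s$. As $M$ is central, both $W$ and $M$ stay primitive for $\Delta$. So Proposition 3 applies.

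Suppose first that $q\neq0$. Then also $p\neq0$, and $\beta_+/p=\beta/q+c$. The elements $Y_+=B_++(\beta_-/q)K$ and $Y_-=B_-+(\beta/q)K$ satisfy $[W,Y_\pm]=\pm qY_\pm$, and $\Delta_s(Y_\pm)$ has the same form as $\Delta_s(B_\pm)$. Hence
\[
\Delta(Y_+)=1\ot Y_++Y_+\ot e^{-pM},\qquad\Delta(Y_-)=1\ot Y_-+Y_-\ot e^{qM}.
\]
Take as deformed generators
\begin{equation}\label{gen}
A_+=Y_+-\frac{\beta_-}{q}K_{-p},\quad A_-=Y_--\frac{\beta_+}{p}K_q,\quad
N=\frac Wq-\frac{\beta_+}{p}A_+-\frac{\beta_-}{q}A_- .
\end{equation}
Since $\Delta(K_x)=1\ot K_x+K_x\ot e^{xM}$ and $W$ is primitive, we get (\ref{DII}). Since $[A_-,A_+]=K$ and $[W/q,A_\pm]=\pm Y_\pm$, we get (\ref{CII}).

To include $q=0$, use $s\beta=0$ to rewrite (\ref{gen}) as
\begin{gather*}
A_+=B_++\beta_-\frac{K_s-K_{s-q}}q,\qquad A_-=B_--cK_q-\beta\,\frac{K_q-M}q,\\
N=J-cA_++c\beta_-\frac{K_q-M}{q}+\beta\beta_-\frac{K_q+K_{-q}-2M}{q^2}.
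\end{gather*}
These are deformed generators for every $q$. For fixed $s,c,\beta,\beta_-$, each order in $h$ of (\ref{DII}) and (\ref{CII}) is now a polynomial identity in $q/h$. It holds for $q\ne0$, hence also for $q=0$, and the proof is complete.

Again we compare with \cite{BH}.

\noindent$\bullet$ Formula (\ref{DII}) gives the type II coproducts of table III. It forces $\gamma(A_+)=-A_+e^{pM}$, $\gamma(A_-)=-A_-e^{-qM}$ and $\gamma(N)=-N+\beta_+A_+K_p-\beta_-A_-K_{-q}$.

\noindent$\bullet$ For $\xi=0$ we have $s=0$ and $p=q=\vartheta$, and (\ref{gen}) gives $W=\vartheta N+\beta_+A_++\beta_-A_-$. Thus $R=e^{-M\ot W}e^{W\ot M}$. These are Propositions 4 and 5 of \cite{BH}, where $V(x)=(K_x-M)/x$.

\noindent$\bullet$ For $\xi=-z$ and $\vartheta=\beta_\pm=0$ we have $s=2z$, $A_\pm=B_\pm$, $N=J$ and $W=zN$. With $A_+'=e^{-zM}A_+$ we find $[A_-,A'_+]=\sinh(zM)/z$ and
\[
R=e^{-zM\ot N}e^{2zA_-\ot A_+}e^{-zN\ot M}=e^{-z(N\ot M+M\ot N)}\,e^{2zA_-\ot A_+'}.
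\]
This is Proposition 6 of \cite{BH} with its $R$--matrix.

\subsection{Quantum oscillator groups}

\begin{prop}
For every $r$ in Proposition 1, read (\ref{PL}) as commutation rules, with products in the order written. These rules, the counit vanishing on $n,a_\pm,m$, and the coproduct
\begin{equation}\label{G}
\begin{gathered}
\Delta(n)=\Delta_0(n),\qquad\Delta(a_\pm)=e^{\pm n}\ot a_\pm+a_\pm\ot1,\\
\Delta(m)=\Delta_0(m)-e^{-n}a_+\ot a_-
\end{gathered}
\end{equation}
define a Hopf algebra that quantizes the Poisson--Lie group.
\end{prop}

The dual $U^*$ of $(U,\Delta)$ is a topological Hopf algebra, which modulo $h$ is $\C[[n,a_+,a_-,m]]$. The matrix coefficients of $D$ form a matrix $T$ over $U^*$ of the shape (\ref{T}), and we define $n,a_\pm,m\in U^*$ by (\ref{T}). Their ordered monomials are a topological basis, because this is so modulo $h$. The identity $\Delta(T_{ij})=\sum_kT_{ik}\ot T_{kj}$ is (\ref{G}). It forces
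\[
\gamma(n)=-n,\qquad\gamma(a_\pm)=-e^{\mp n}a_\pm,\qquad\gamma(m)=-m-e^{-n}a_+e^na_- .
\]
Applying $D\ot D$ to the first equation of (\ref{qt}) gives the relations $D(R)T_1T_2=T_2T_1D(R)$ of \cite{FRT}. Appendix A shows that they yield (\ref{PL}).

The three special choices of $r$ above give Proposition 3 of \cite{BH} and the quantum groups of its sections 4.3 and 4.4.

\section{Concluding remarks}

The saving comes from leaving the product undeformed. The coproduct is a conjugate of $\Delta_s$, so its compatibility with the deformed commutation rules is never checked, and neither is the consistency of those rules. The conditions (\ref{qt}) are verified once, in Proposition 2.

The quantum Casimirs need no check either, since $2JK-B_+B_--B_-B_+$ is the classical Casimir and is central in $U$. Written in deformed generators it gives the three quantum Casimirs of \cite{BH}: the first exactly, the second up to an added function of $M$, and the third up to the factor $e^{-zM}$.

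For real parameters all the presentations above have real coefficients, so they define real Hopf algebras. Complex numbers are needed only for type I with $\alpha_\pm\beta_\mp>\vartheta^2$, where $c$, $s$ and the $R$--matrix are not real.

\appendix
\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We first show that $D(R)=I\ot I+D(\rho)$, where $\rho$ is the term of order $h$ in (\ref{R}). Let $\mathfrak a$ be the span of $B_+$ and $K$. Then $D(\mathfrak a)D(h_4)=0$, or $D(h_4)D(\mathfrak a)=0$ if $\tau$ has been applied. So under $D$ the series $M$ and $Q$ reduce to their linear terms. Each exponent in (\ref{R}) then has one tensor factor in $D(\mathfrak a)$ and the other in $D(h_4)$, and the product of any two exponents vanishes, as required.

The relations $D(R)T_1T_2=T_2T_1D(R)$ therefore read
\begin{equation}\label{RTT}
[T_{ij},T_{kl}]=\sum_{X,Y}\rho^{XY}\big((TY)_{kl}(TX)_{ij}-(XT)_{ij}(YT)_{kl}\big),
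\end{equation}
where $X,Y$ run over the classical basis and we omit $D$ and the bars. With commuting entries and $\rho=r$, the right side is by definition the Sklyanin bracket $\{T_{ij},T_{kl}\}$. What follows uses only the Leibniz rule, so it applies to both brackets.

The symmetric part of $\rho$ is $-\frac s2(J\ot K+K\ot J-B_+\ot B_--B_-\ot B_+)$. For the bases of section 4 it is a combination of $M\ot M$ and $N\ot M+M\ot N-A_+\ot A_--A_-\ot A_+$. Hence $\rho^{NM}+\rho^{A_+A_-}=p$ and $\rho^{NM}+\rho^{A_-A_+}=q$, just as for $r$. The entries of $TX$ and $XT$ in the positions of $(t,v,u,w)$ are
\[
\begin{array}{c|cccc}
X&N&A_+&A_-&M\\ \hline
TX&(t,0,u,0)&(0,t,0,u)&(0,0,1,0)&(0,0,0,1)\\
XT&(t,v,0,0)&(0,1,0,0)&(0,0,t,v)&(0,0,0,1)
\end{array}
\]
and (\ref{RTT}) gives
\begin{align*}
[t,v]&=\alpha_+t(t-1),&[u,v]&=\alpha_+tu+\alpha_-tv,\\
[t,u]&=\alpha_-t(1-t),&[v,w]&=-\alpha_-v^2-pv+\beta_+(t-1),\\
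[t,w]&=\alpha_+ut-\alpha_-tv,&[u,w]&=\alpha_+u^2+qu+\beta_-(1-t).
\end{align*}
Since $\alpha_+\alpha_-=0$, the element $t$ commutes with $\alpha_+u$ and $\alpha_-v$, and so with each bracket in the left column. We may thus pass to $n=\log t$:
\[
[n,a_\pm]=\alpha_\pm(t^{\pm1}-1),\qquad[n,w]=\alpha_+u-\alpha_-v .
\]
For $x=v,w$ we have $[a_-,x]=[u,x]t^{-1}-a_-[n,x]$, whence
\[
[a_-,a_+]=\alpha_+a_-+\alpha_-a_+,\qquad[a_-,w]=\alpha_-a_-a_++qa_-+\beta_-(t^{-1}-1).
\]
Substituting $m=w-a_-a_+$ gives the last three lines of (\ref{PL}).

\end{document}
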